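\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{fact}[lem]{Fact}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tm}{T_{\mathrm{mix}}}
\newcommand{\tv}[1]{\lVert #1\rVert_{\mathrm{TV}}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\erf}{erf}

\title{Limit profiles and critical mixing for the systematic scan dynamics of the mean-field Potts model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how the systematic scan dynamics of the $q$-state mean-field ferromagnetic Potts model approaches equilibrium at every inverse temperature $\beta$ up to and including the spinodal point $\beta_s$. Blanca and Rafid proved cutoff after $c(\beta,q)\log n+O(1)$ scans for $\beta<\beta_s$, and conjectured polynomial mixing without cutoff at $\beta_s$.

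We prove this conjecture in a sharp form. At $\beta_s$ the mixing time is asymptotic to a constant times $n^{1/3}$ scans when $q\ge3$, and to a constant times $n^{1/2}$ scans when $q=2$. In both cases we identify the limit of the total variation distance, throughout the critical window, in terms of an explicit one-dimensional diffusion. For fixed $\beta<\beta_s$ we find the exact Gaussian shape of the cutoff and show that monochromatic starting states are asymptotically the worst. Finally, when $\beta\uparrow\beta_s$ from outside the critical window, we prove cutoff and find its location.
\end{abstract}

\section{Introduction}

A Gibbs sampler draws from a high-dimensional distribution by resampling one variable at a time from its conditional law. The \emph{Glauber dynamics} picks the variable at random, while the \emph{systematic scan dynamics} goes through the variables in a fixed order. The second rule is common in implementations. However, the resulting chain is not reversible and changes the whole configuration in one step, and sharp results about it are scarce, especially at a critical point.

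We study it for the \emph{mean-field ferromagnetic Potts model}. Fix $q\ge2$, let $Q=\{1,\dots,q\}$ and $\Sigma_n=Q^n$, and for $\beta>0$ let
\[
\mu(\sigma)\propto\exp\Big\{\frac{\beta}{n}\sum_{1\le i<j\le n}\mathbf 1\big(\sigma(i)=\sigma(j)\big)\Big\}.
\]
One step of the chain, called a \emph{scan}, performs heat-bath updates at the vertices $1,\dots,n$ in turn. By symmetry, every fixed order gives the same chain up to relabeling. If $P$ is the transition matrix, we set
\[
d_n(k)=\max_{\sigma\in\Sigma_n}\tv{P^k(\sigma,\cdot)-\mu},\qquad \Tm(\eps)=\min\{k:d_n(k)\le\eps\}.
\]
The chain has \emph{cutoff} if $\Tm(\eps)/\Tm(1-\eps)\to1$ for every $\eps\in(0,1)$.

The behavior of the model is governed by the drift function and the \emph{spinodal point}
\[
\Psi(y)=\Psi_\beta(y)=\frac{e^{\beta y}-1}{e^{\beta y}+q-1},\qquad
\beta_s=\sup\{\beta:\Psi_\beta(y)<y\ \text{ for all }y\in(0,1]\}.
\]
We have $\beta_s=2$ for $q=2$ and $\beta_s<q$ for $q\ge3$. For $\theta\in(0,1)$, let $b(\theta)$ be the positive root of $\theta(e^b-1)=b$.

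The Glauber dynamics has cutoff at a time of order $n\log n$ for $\beta<\beta_s$ and is exponentially slow for $\beta>\beta_s$. At $\beta_s$ it needs $\Theta(n^{3/2})$ updates if $q=2$ and $\Theta(n^{4/3})$ updates if $q\ge3$~\cite{LLP,DLP,Cuff}. For the systematic scan, Blanca and Rafid~\cite{BR} proved that for fixed $\beta<\beta_s$,
\begin{equation}\label{eq:BR}
\Tm(\eps)=\frac{\log n}{2b(\beta/q)}+O_\eps(1).
\end{equation}
They conjectured that at $\beta=\beta_s$ the mixing time is $\Theta(n^c)$ for some $c<1$, with no cutoff. We prove the conjecture, and we compute $d_n(k)$ up to $o(1)$ for every $\beta\le\beta_s$.

Our first result sharpens~\eqref{eq:BR}. Let $m:[0,\infty)\to[0,1]$ be the solution of
\begin{equation}\label{eq:m}
m(t)=(1-t)_++\int_{(t-1)_+}^t\Psi(m(s))\,ds .
\end{equation}

\begin{theorem}\label{thm:sub}
Let $q\ge2$, $0<\beta<\beta_s$ and $b=b(\beta/q)$. The limit $A=\lim_{t\to\infty}e^{bt}m(t)$ exists in $(0,\infty)$, and
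\[
\lim_{n\to\infty}\ \sup_{k\ge0}\ \Big|\,d_n(k)-\erf\Big(\frac A4\sqrt{(q-1)bn}\;e^{-bk}\Big)\Big|=0 .
\]
The same holds with $d_n(k)$ replaced by the distance from a monochromatic starting state.
\end{theorem}

Thus $\Tm(\eps)=\big\lceil b^{-1}\log\big(A\sqrt{(q-1)bn}/(4\erf^{-1}(\eps))\big)+o(1)\big\rceil$.

Next we turn to the critical point. For $q\ge3$, the function $\Psi_{\beta_s}$ has a unique positive fixed point $y_*$. Define the positive constants
\[
a=\frac{y_*}{\beta_s},\qquad h=\frac{\beta_s}{2q}\big(2(q-1)y_*-q+2\big),\qquad v=\frac{q}{(q-1)\beta_s},
\]
and for $\lambda\in\mathbb R$ consider the diffusion
\begin{equation}\label{eq:ricc}
dX_t=2(a\lambda-hX_t^2)\,dt+2\sqrt v\,dB_t .
\end{equation}
Let $\zeta_\lambda$ be the time it takes to travel from $+\infty$ to $-\infty$. Formally, $\zeta_\lambda$ is the sum over $j\in\mathbb Z$ of independent passage times from $j+1$ to $j$.

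\begin{theorem}\label{thm:potts}
Let $q\ge3$ and $\beta=\beta_s+(\lambda+o(1))n^{-2/3}$. For every $t>0$,
\[
d_n\big(\lfloor tn^{1/3}\rfloor\big)\to\Pr[\zeta_\lambda>t].
\]
The limit is continuous and decreases strictly from $1$ to $0$.
\end{theorem}

For $q=2$, let $p_t(x,\cdot)$ be the transition kernel of
\begin{equation}\label{eq:quartic}
dX_t=\big(\lambda X_t-\tfrac23X_t^3\big)\,dt+2\,dB_t .
\end{equation}
Its invariant law is $\pi_\lambda(dx)\propto e^{\lambda x^2/4-x^4/12}dx$. Let $\mathcal D_\lambda(t)=\sup_x\tv{p_t(x,\cdot)-\pi_\lambda}$.

\begin{theorem}\label{thm:ising}
Let $q=2$ and $\beta=2+(\lambda+o(1))n^{-1/2}$. For every $t>0$,
\[
d_n\big(\lfloor t\sqrt n\rfloor\big)\to\mathcal D_\lambda(t).
\]
The limit is continuous and decreases strictly from $1$ to $0$.
\end{theorem}

In both theorems the rescaled $\Tm(\eps)$ converges to a strictly decreasing function of $\eps$, so there is no cutoff. The case $\lambda=0$ proves the conjecture of~\cite{BR}, with $c=1/3$ for $q\ge3$ and $c=1/2$ for $q=2$. Our last result covers the range between Theorem~\ref{thm:sub} and the critical window.

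\begin{theorem}\label{thm:near}
Let $\beta=\beta_n\to\beta_s$ and fix $\eps\in(0,1)$.
\begin{enumerate}[(i)]
\item If $q\ge3$ and $n^{2/3}(\beta_s-\beta)\to\infty$, then
$\displaystyle \Tm(\eps)\sim\frac{\pi}{2\sqrt{ah(\beta_s-\beta)}}+\frac{\log n}{2b(\beta_s/q)}$.
\item If $q=2$ and $\delta=1-\beta/2$ satisfies $\delta\sqrt n\to\infty$, then
$\displaystyle \Tm(\eps)\sim\frac{\log(\delta^2n)}{4\delta}$.
\end{enumerate}
In particular, there is cutoff in both cases.
\end{theorem}

Counted in site updates, the time in (ii) is exactly half of the Glauber mixing time $\frac{n}{2\delta}\log(\delta^2n)$ found in~\cite{DLP}. We do not treat $\beta$ above the critical window. For fixed $\beta>\beta_s$ the scan is exponentially slow (see~\cite{BR}), and sharp asymptotics there, known for the Glauber dynamics~\cite{KL}, remain open.

We briefly discuss other related work. The exponents and window widths above match those of the Glauber dynamics~\cite{DLP,Cuff}. They do not follow from general comparisons between the two chains, which lose polynomial factors~\cite{GM}, nor from the recent bounds of~\cite{BR2}, which deteriorate with the degree. The closest precedent for Theorem~\ref{thm:sub} is the limit profile of the Glauber dynamics for $q=2$ and $\beta<2$, due to Karageorgiou and Prodromidis~\cite{KP}. Diffusions like~\eqref{eq:quartic} are the familiar limits of the critical Curie--Weiss magnetization under random updates (see, e.g.,~\cite{CD}), and equations like~\eqref{eq:ricc} appear in the physics literature on spinodals~\cite{MMR}. We are not aware of an earlier total variation limit at the critical point of this model, for either update rule.

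\subsection{Proof Sketch}\label{sec:sketch}

Let $e_1,\dots,e_q$ be the standard basis, $\hat e=(1/q,\dots,1/q)$ and $\Hh=\{x\in\mathbb R^q:\sum_jx_j=0\}$. We use the norm $|x|=\sqrt{q/(q-1)}\,\|x\|_2$, for which $|e_j-\hat e|=1$. For $i\ge1$, let $u_i=e_j$ if the $i$-th site update chooses spin $j$. For $1\le i\le n$, let $u_{i-n}=e_{\sigma(i)}$, where $\sigma$ is the initial configuration. The proportions vector after $i$ updates is $\alpha_i=\frac1n\sum_{i-n<l\le i}u_l$, and
\begin{equation}\label{eq:update}
\E[u_{i+1}\mid\F_i]=g\big(\alpha_i-\tfrac1nu_{i+1-n}\big)=g(\alpha_i)+O(1/n),\qquad g^j(s)=\frac{e^{\beta s_j}}{\sum_le^{\beta s_l}} .
\end{equation}

We measure time in scans and write $\alpha(t)=\alpha_{\lfloor tn\rfloor}$, and likewise for other processes. Let $\omega(t)\in\Sigma_n$ list the last $n$ spins at time $t$, oldest first. It is a cyclic relabeling of the configuration, and it evolves as a time-homogeneous Markov chain with stationary law $\mu$. Its worst-case distance $d(t)$ from $\mu$ is nonincreasing and equals $d_n(t)$ at integer times.

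The analysis has three phases.
\begin{enumerate}
\item[] \textbf{Phase 1:} Up to a small error, $\alpha$ solves the delay equation $\alpha(t)=\int_{t-1}^tg(\alpha)$. We compare it with scalar delay equations. An extremal inequality for $g$ shows that monochromatic states relax most slowly.
\item[] \textbf{Phase 2:} Near a critical point the delay equation is too coarse, and $\alpha$ is not Markov. We track instead an average $W$ of the last $n$ spins with linearly decreasing weights. Its increments depend only on the new spin and on the plain average. The two averages stay close, so $W$ is approximately a diffusion.
\item[] \textbf{Phase 3:} We convert convergence in law into convergence in total variation, using a one-scan coupling.
\end{enumerate}

For Phase 3, let $\Phi(\sigma):[0,1]\to\Hh$ be the piecewise linear path with
\[
\Phi(\sigma)(j/n)=n^{-1/2}\sum_{i\le j}(e_{\sigma(i)}-\hat e).
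\]
Let $P^*$ be the scan in the reverse order, which is the adjoint of $P$ in $L^2(\mu)$.

\begin{lem}\label{lem:onescan}
For all $\sigma,\sigma'\in\Sigma_n$, we have $\tv{P(\sigma,\cdot)-P(\sigma',\cdot)}\le C\|\Phi(\sigma)-\Phi(\sigma')\|_\infty$. The same holds for $P^*$.
\end{lem}

This is the relative entropy argument of~\cite[Lemma 1.3]{BR}, with partial sums in place of the Hamming distance. Applied to $P^*$, it shows that one scan makes bounded densities Lipschitz in $\Phi$, which is the key to Theorem~\ref{thm:sub}. We also borrow the scalar bound on each spin count from~\cite{Cuff,BR}, and the idea of running two copies until their magnetizations cross from~\cite{LLP}. Position-dependent weights were used for a cyclic chain in~\cite{MPS}.

For $q\ge3$ we treat two regimes together:
\begin{enumerate}
\item[(Pa)] $\beta=\beta_s+(\lambda+o(1))n^{-2/3}$. Here we set $w=n^{-1/3}$ and $\zeta=\zeta_\lambda$.
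\item[(Pb)] $w=\sqrt{\beta_s-\beta}\to0$ and $wn^{1/3}\to\infty$. Here we set $\lambda=-1$ and $\zeta=\pi/(2\sqrt{ah})$.
\end{enumerate}
The following lemma is proved in Section~\ref{sec:potts}.

\begin{lem}\label{lem:sandwich}
Let $t_*=\log n/(2b(\beta_s/q))$. In both regimes there are random times $\tau,\bar\tau$ such that $w\tau$ and $w\bar\tau$ converge in law to $\zeta$ and, for every $\eps>0$, uniformly in $t\le\sqrt n$,
\[
\Pr[\tau+(1-\eps)t_*>t]-o(1)\le d(t)\le\Pr[\bar\tau+(1+\eps)t_*>t]+o(1).
\]
Moreover, $\zeta_\lambda$ is finite, has no atoms, and has support $[0,\infty)$.
\end{lem}

\begin{proof}[Proof of Theorems~\ref{thm:potts} and~\ref{thm:near}(i)]
In (Pa) we have $wt_*\to0$, so both bounds at time $\lfloor t/w\rfloor$ tend to $\Pr[\zeta_\lambda>t]$. In (Pb) the limit $\zeta$ is a constant, so $d$ drops from $1-o(1)$ to $o(1)$ at time $(1+o(1))(\zeta/w+t_*)$.
\end{proof}

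\paragraph{Conventions.} Throughout, $\theta=\beta/q$, $f(y)=\Psi(y)-y$, $r(t)=|\alpha(t)-\hat e|$ and $\eta=n^{-1/2}\log n$. The constants $c,C>0$ do not depend on $n$ or on the initial state, and $n$ is large. An event holds \emph{with overwhelming probability} (w.o.p.) if, for every $K$, it fails with probability $O(n^{-K})$ uniformly in the initial state. All our variables are polynomially bounded, so such failures have a negligible effect on expectations. In optional stopping arguments we stop at the first failure.

\section{Burn-in and the delay equation}

\subsection{Fluctuation analysis}

\begin{lem}\label{lem:delay}
W.o.p., for all $0\le s\le t\le n$ with $t-s\le1$,
\[
\Big|\frac1n\sum_{sn<i\le tn}u_i-\int_s^tg(\alpha(x))\,dx\Big|\le\eta .
\]
In particular, $|\alpha(t)-\int_{t-1}^tg(\alpha)|\le\eta$ for $1\le t\le n$.
\end{lem}
\begin{proof}
By~\eqref{eq:update}, the difference is $O(1/n)$ plus $1/n$ times a sum of at most $n$ bounded martingale differences. Apply Azuma's inequality and a union bound over the $O(n^3)$ possible ranges.
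\end{proof}

We need the following properties of $g$ and $\Psi$, which are proved in Appendix~\ref{app}.

\begin{fact}\label{fact:g}
Let $s$ be a probability vector on $Q$.
\begin{enumerate}[(i)]
\item $|g(s)-\hat e|\le\Psi(|s-\hat e|)$, and $g(\hat e+y(e_1-\hat e))=\hat e+\Psi(y)(e_1-\hat e)$.
\item $\frac{qg^j(s)-1}{q-1}\le\Psi\big(\frac{qs_j-1}{q-1}\big)$. The gap is $O(\Gamma^2)$, where $\Gamma=\max_{l,l'\ne j}|s_l-s_{l'}|$.
\item $g(s)=\hat e+\theta(s-\hat e)+O(|s-\hat e|^2)$, and $g$ is $(\theta+C\rho)$-Lipschitz on $\{|s-\hat e|\le\rho\}$.
\item Let $q\ge3$. Then $\beta_s<q$, and $\Psi_{\beta_s}(y)<y$ on $(0,1]$ except at one point $y_*>\frac{q-2}{2(q-1)}$. At $(\beta_s,y_*)$ we have $\Psi=y_*$, $\Psi'=1$, $\Psi''=-2h<0$ and $\partial_\beta\Psi=a$. Also $(1-y_*)(y_*+\frac1{q-1})=v$.
\end{enumerate}
\end{fact}

Let $y^j=(q\alpha^j-1)/(q-1)$, and note that $|y^j|\le r$. By Lemma~\ref{lem:delay} and Fact~\ref{fact:g}(i),(ii), w.o.p.\ for all $1\le t\le n$ and $j\in Q$,
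\begin{equation}\label{eq:scalar}
r(t)\le\int_{t-1}^t\Psi(r)+\eta,\qquad y^j(t)\le\int_{t-1}^t\Psi(y^j)+\eta .
\end{equation}

\subsection{Drift analysis}

The statements in this subsection are deterministic, and concern bounded measurable functions.

\begin{lem}\label{lem:comp}
Let $F$ be nondecreasing and Lipschitz. Suppose that $y\le z$ on $[T-1,T]$ and that $y(t)-\int_{t-1}^tF(y)\le z(t)-\int_{t-1}^tF(z)$ for $t\in(T,T']$. Then $y\le z$ on $[T,T']$.
\end{lem}
\begin{proof}
We have $(y-z)_+(t)\le C\int_T^t(y-z)_+$, and Gr\"onwall's inequality applies.
\end{proof}

\begin{cor}\label{cor:comp}
Let $x_1\in(0,1]$ and $\epsilon\ge0$. In (i) and (ii) assume that $y(t)\le\int_{t-1}^t\Psi(y)+\epsilon$ on $[T,T']$. In (iii) assume that $y(t)\ge\int_{t-1}^t\Psi(y)-\epsilon$ on $[T,T']$. The following hold for $t\in[T,T']$.
\begin{enumerate}[(i)]
\item If $y\le x_1$ on $[T-1,T]$ and $\Psi(x)+\epsilon\le x-c$ on $[x_0,x_1]$, then $y(t)\le\max\{x_0,x_1-c(t-T)\}$.
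\item If $0\le y\le x_1$ on $[T-1,T']$ and $\Psi(x)\le\theta_1x$ on $[0,x_1]$ with $\theta_1<1$, then $y(t)\le e^{-b(\theta_1)(t-T)}+\epsilon/(1-\theta_1)$.
\item If $y\ge x_1$ on $[T-1,T]$, $\Psi(x)\ge\theta_1x$ on $[0,x_1]$ and $0<\theta_0<\theta_1<1$, then $y(t)\ge x_1e^{-b(\theta_0)(t-T+1)}$ for as long as the right side is at least $\epsilon/(\theta_1-\theta_0)$.
\end{enumerate}
\end{cor}
\begin{proof}
Apply Lemma~\ref{lem:comp} to $y$ and the claimed bound $z$. In (i), extend $z$ by $x_1$ before time $T$. Then $\int_{t-1}^t\Psi(z)+\epsilon\le z(t-1)-c\le z(t)$. In (ii), where we take $F(x)=\theta_1x$, and in (iii), use the identity $\vartheta\int_{t-1}^te^{-b(\vartheta)s}ds=e^{-b(\vartheta)t}$ for $\vartheta\in(0,1)$.
\end{proof}

Write $\osc_z(t)$ for the oscillation of $z$ on $[t-1,t]$. The next lemma is a Doeblin-type argument from renewal theory.

\begin{lem}\label{lem:avg}
Let $p$ be a probability density on $[0,1]$ that is bounded away from $0$ and $\infty$. There are $\kappa<1$ and $C$, depending only on $p$, such that if $|z(t)-\int_0^1p(x)z(t-x)\,dx|\le\epsilon$ for $t\in[T,T+1]$, then
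\[
\osc_z(T+1)\le\kappa\osc_z(T)+C\epsilon .
\]
\end{lem}
\begin{proof}
Start at $t\in[T,T+1]$ and subtract independent samples from $p$ until reaching a point $S_t<T$. The expected number of steps is bounded, so $z(t)=\E z(S_t)+O(\epsilon)$. With probability at least $\frac12\inf p$, the walk is in $[T,T+\frac12]$ after zero steps or one step. From there the next position has density at least $\inf p$ on $[T-\frac12,T)$. Hence the laws of all the $S_t$ have a common component of mass $1-\kappa>0$.
\end{proof}

\section{Coupling estimates}

\subsection{One-scan coupling}

\begin{proof}[Proof of Lemma~\ref{lem:onescan}]
Condition on the first $j-1$ new spins being the same in the two chains. The $j$-th spins then have laws $g(s)$ and $g(s')$, where
\[
|s-s'|=\frac1n\Big|\sum_{i>j}(e_{\sigma(i)}-e_{\sigma'(i)})\Big|\le2n^{-1/2}\|\Phi(\sigma)-\Phi(\sigma')\|_\infty .
\]
The map $g$ is Lipschitz and its coordinates are bounded below, so the relative entropy of these laws is at most $C|s-s'|^2$. Sum over $j$ by the chain rule and apply Pinsker's inequality. For $P^*$, the sum over $i>j$ becomes a sum over $i<j$.
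\end{proof}

\subsection{Contraction under the optimal site coupling}

In the \emph{optimal site coupling} of two copies of the chain, each pair of new spins is drawn from a maximal coupling. We mark the second copy with a tilde and put $D=\alpha-\tilde\alpha$. The noise in $D$ is much smaller than $\eta$ when $D$ is small.

\begin{lem}\label{lem:diff}
Under this coupling, w.o.p., for all $1\le t\le n$ and $[s,s']\subseteq[t-1,t]$,
\[
\Big|\frac1n\sum_{sn<i\le s'n}(u_i-\tilde u_i)-\int_s^{s'}\big(g(\alpha)-g(\tilde\alpha)\big)\Big|\le C\eta\Big(\int_{t-1}^t|D|\Big)^{1/2}+C\eta^2 .
\]
\end{lem}
\begin{proof}
The left side is at most $(|M|+C)/n$, where $M$ is a sum of bounded martingale differences. Since $\Pr[u_{i+1}\ne\tilde u_{i+1}\mid\F_i]\le C(|D_i|+1/n)$, the predictable variance $V$ of $M$ is at most $C(n\int_{t-1}^t|D|+1)$. For each integer $1\le l\le Cn$, Freedman's inequality~\cite{Fr} gives
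\[
\Pr\big[|M|\ge(\sqrt l+\log n)\log n,\ V\le l\big]\le Ce^{-c\log^2n}.
\]
Take a union bound over $l$ and over the ranges.
\end{proof}

On the event of Lemma~\ref{lem:diff},
\begin{equation}\label{eq:close}
\sup_{[t-1,t]}|D|=o(n^{-1/2})\quad\Longrightarrow\quad\|\Phi(\omega(t))-\Phi(\tilde\omega(t))\|_\infty=o(1).
\end{equation}
By Lemma~\ref{lem:onescan}, the copies can then be made to agree at time $t+1$ with probability $1-o(1)$.

\begin{lem}\label{lem:contract}
Let $c\le\theta_1<\theta_2<1$, with $\theta_2-\theta_1$ and $1-\theta_2$ at least $n^{-o(1)}$. Suppose that $g$ is $\theta_1$-Lipschitz on a set $\mathcal K$. Fix $\eps>0$, let $L=(\frac12+\eps)\log n/b(\theta_2)$ and $0\le T\le n/2$, and let $E$ be the event that $\alpha$ leaves $\mathcal K$ during $[T,T+L+2]$. Then
\[
d(T+L+3)\le\max_\sigma\Pr\nolimits_\sigma[E]+\Pr\nolimits_\mu[E]+o(1).
\]
\end{lem}
\begin{proof}
Use the optimal site coupling with a stationary copy, and suppose that $E$ occurs for neither copy. For $t\in[T+1,T+L+2]$, Lemma~\ref{lem:diff} and the AM--GM inequality give
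\[
|D(t)|\le\theta_2\int_{t-1}^t|D|+\frac{C\eta^2}{\theta_2-\theta_1}.
\]
By Lemma~\ref{lem:comp}, $|D(t)|\le2e^{-b(\theta_2)(t-T-1)}+n^{-1+o(1)}$. Now apply~\eqref{eq:close} at time $T+L+2$.
\end{proof}

\section{Limit profile below the spinodal point}

In this section we prove Theorem~\ref{thm:sub}. We fix $\beta<\beta_s$ and write $b=b(\theta)$ and $b'=0.9b$. We apply Corollary~\ref{cor:comp}(i) and then (ii), with $x_1$ small in (ii), to~\eqref{eq:scalar} and to~\eqref{eq:m}. This gives
\begin{equation}\label{eq:apriori}
m(t)\le Ce^{-b't},\qquad\text{and w.o.p.}\quad r(t)\le C(e^{-b't}+\eta)\quad\text{for all }t\le n .
\end{equation}
By time invariance, a stationary copy satisfies $\tilde r\le C\eta$ on $[0,n/2]$ w.o.p.

\subsection{The deterministic shift}

\begin{lem}\label{lem:A}
The limit $A=\lim_{t\to\infty}e^{bt}m(t)$ exists and is positive.
\end{lem}
\begin{proof}
The function $p(x)=\theta e^{bx}$ is a probability density on $[0,1]$. By~\eqref{eq:apriori}, $z(t)=e^{bt}m(t)$ satisfies
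\[
z(t)=\int_0^1p(x)z(t-x)\,dx+O(e^{-0.8bt}).
\]
Lemma~\ref{lem:avg} gives $\osc_z(j)\le Ce^{-cj}$ for integers $j$, so $z$ converges.

For positivity, let $z_0(t)=\eps(e^{-bt}+e^{-3bt/2})$. Since $\Psi(x)\ge\theta x-Cx^2$,
\[
\int_{t-1}^t\Psi(z_0)\ge z_0(t)+c\eps e^{-3bt/2}-C\eps^2e^{-2bt}\ge z_0(t)
\]
for small $\eps$. As $m$ is continuous and positive on $[0,1]$, we also have $z_0\le m$ there for small $\eps$. Lemma~\ref{lem:comp} gives $m\ge z_0$, so $A\ge\eps$.
\end{proof}

Let $\psi(x)=\theta\int_0^xe^{b(1-x')}dx'$, so that $\psi(1)=1$.

\begin{lem}\label{lem:shift}
For any initial states $\sigma=\sigma^{(n)}$ there are deterministic vectors $A_n\in\Hh$ with the following properties. First, $|A_n|\le A+o(1)$, and $|A_n|\to A$ if $\sigma$ is monochromatic. Second, if $k=k_n$ are integers with $\sqrt n\,e^{-bk}\to s\in(0,\infty)$, then under the optimal site coupling with a stationary copy, w.o.p.,
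\[
\big\|\Phi(\omega(k))-\Phi(\tilde\omega(k))-sA_n\psi\big\|_\infty=o(1).
\]
\end{lem}
\begin{proof}
Let $\bar\alpha$ solve
\[
\bar\alpha(t)=\int_{t\wedge1}^1e_{\sigma(\lceil nx\rceil)}\,dx+\int_{(t-1)_+}^tg(\bar\alpha).
\]
By Fact~\ref{fact:g}(i) and Gr\"onwall's inequality, $|\bar\alpha-\hat e|\le m$, with equality if $\sigma$ is monochromatic. Put $L=\lfloor\log\log n\rfloor$ and $A_n=e^{bL}(\bar\alpha(L)-\hat e)$. The first claim follows from Lemma~\ref{lem:A}.

Let $z(t)=e^{bt}D(t)$. Lemma~\ref{lem:delay} and Gr\"onwall's inequality give $|\alpha(L)-\bar\alpha(L)|\le C\eta e^{CL}$. Since $\tilde r\le C\eta$, it follows that $z(L)=A_n+o(1)$.

By Lemma~\ref{lem:diff}, Fact~\ref{fact:g}(iii) and~\eqref{eq:apriori}, for $1\le t\le k$ and $x\in[0,1]$,
\begin{equation}\label{eq:lin}
\frac1n\sum_{(t-1)n<i\le(t-1+x)n}(u_i-\tilde u_i)=\theta\int_{t-1}^{t-1+x}D+O(\epsilon(t)),
\end{equation}
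where $\epsilon(t)=e^{-2b't}+\eta e^{-b't/2}+\eta^{3/2}$. Since $e^{bk}=O(\sqrt n)$, we have $e^{bt}\epsilon(t)\le e^{-0.8bt}+n^{-1/5}$ for $t\le k$.

Take $x=1$ in~\eqref{eq:lin} and apply Lemma~\ref{lem:avg} to each coordinate of $z$, with $p$ as in Lemma~\ref{lem:A}. We get $\osc_z(j)\le C(e^{-cj}+n^{-1/5})$ for integers $j\le k$. Summing over $L<j\le k$ shows that $z=A_n+o(1)$ uniformly on $[L,k]$. Now insert $D(t)=e^{-bt}(A_n+o(1))$ into~\eqref{eq:lin} with $t=k$, and multiply by $\sqrt n$.
\end{proof}

\subsection{From weak convergence to total variation}

The density of $\mu$ with respect to the uniform measure is proportional to $\exp(\frac\beta2\|\Phi(1)\|_2^2)$. Under the uniform measure, $\Phi$ converges in law in $C([0,1],\Hh)$ to a Brownian motion on $\Hh$ with covariance $q^{-1}I$. Under $\mu$, the vector $\Phi(1)=\sqrt n(\alpha-\hat e)$ is tight. This is part of the central limit theorem of Ellis and Wang~\cite{EW}, which holds below the static transition point $\beta_c\ge\beta_s$ (see also~\cite[Section 4.1]{Cuff}).

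Hence, under $\mu$, the path $\Phi$ converges in law to the Wiener measure tilted by $\exp(\frac\beta2\|\Phi(1)\|_2^2)$. Call this limit $\Pi$. As $\beta<q$, it is a centered Gaussian measure, with Cameron--Martin norm
\begin{equation}\label{eq:CM}
\|F\|_\Pi^2=q\int_0^1\|F'\|_2^2-\beta\|F(1)\|_2^2 .
\end{equation}

\begin{lem}\label{lem:weaktv}
Let $\nu_n$ be distributions on $\Sigma_n$. Suppose that the law of $\Phi$ under $\nu_n$ converges to some $\nu\ll\Pi$, and that its law under $\nu_nP$ converges to $\nu'$. Then $\tv{\nu_nP-\mu}\to\tv{\nu'-\Pi}$.
\end{lem}
\begin{proof}
Total variation is lower semicontinuous under weak convergence, so only the upper bound needs proof. Fix $\eps>0$ and choose a bounded continuous probability density $\varphi$ with $\tv{\varphi\Pi-\nu}\le\eps$. Let $\hat\nu_n$ be the probability measure proportional to $\varphi(\Phi)\mu$. Under $\hat\nu_n$, the law of $\Phi$ converges to $\varphi\Pi$. By Skorokhod's theorem, we can couple $\nu_n$ and $\hat\nu_n$ so that the two paths are within $o(1)$ with probability at least $1-\eps-o(1)$. Lemma~\ref{lem:onescan} then gives
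\begin{equation}\label{eq:hat}
\tv{\nu_nP-\hat\nu_nP}\le\eps+o(1).
\end{equation}

The density of $\hat\nu_nP$ with respect to $\mu$ is $P^*(d\hat\nu_n/d\mu)$. By Lemma~\ref{lem:onescan} for $P^*$, it is a bounded Lipschitz function of $\Phi$, with constants independent of $n$. Extend it to a function $G_n$ on $C([0,1],\Hh)$ with the same constants. By the Arzel\`a--Ascoli theorem, every subsequence has a further subsequence along which $G_n\to G$ uniformly on compact sets.

Along this subsequence, the law of $\Phi$ under $\hat\nu_nP$ converges to $G\Pi$, and $\tv{\hat\nu_nP-\mu}\to\tv{G\Pi-\Pi}$. By~\eqref{eq:hat} and lower semicontinuity, $\tv{G\Pi-\nu'}\le\eps$. Therefore $\limsup\tv{\nu_nP-\mu}\le\tv{\nu'-\Pi}+2\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sub}]
Take any initial states $\sigma^{(n)}$, and suppose that $\sqrt n\,e^{-bk}\to s\in(0,\infty)$. Pass to a subsequence with $A_n\to A_\infty$, and let $F=sA_\infty\psi$. By Lemma~\ref{lem:shift}, the laws of $\Phi(\omega(k-1))$ and $\Phi(\omega(k))$ converge to the translates of $\Pi$ by $e^bF$ and by $F$. Both translates are equivalent to $\Pi$. So Lemma~\ref{lem:weaktv} and the Cameron--Martin formula give
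\[
\tv{P^k(\sigma^{(n)},\cdot)-\mu}\to\erf\big(\|F\|_\Pi/\sqrt8\big).
\]
Using $\theta(e^b-1)=b$, we find $q\int_0^1(\psi')^2=\beta(e^b+1)/2$. Hence~\eqref{eq:CM} gives
\[
\|F\|_\Pi^2=s^2\|A_\infty\|_2^2\,\frac{\beta(e^b-1)}2=\frac{(q-1)b}{2}\,s^2|A_\infty|^2 .
\]
The limit is therefore $\erf\big(\frac14\sqrt{(q-1)b}\,s|A_\infty|\big)$. Here $|A_\infty|\le A$, with equality for monochromatic states.

This proves the theorem along sequences $k_n$ for which $\sqrt n\,e^{-bk_n}$ has a limit in $(0,\infty)$. The limits $0$ and $\infty$ follow because the distance is monotone in $k$. Every sequence $k_n$ has a subsequence of one of these types.
\end{proof}

\section{The weighted magnetization}

We now begin Phase 2. A \emph{scalar chain} is an adapted sequence $(\xi_i)_{i>-n}$ with values in $\{1,-\frac1{q-1}\}$ such that
\[
\big|\E[\xi_{i+1}\mid\F_i]-\Psi(y_i)\big|\le n^{-9/10}\quad\text{for }i\ge0,\qquad\text{where } y_i=\frac1n\sum_{i-n<l\le i}\xi_l .
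\]
It \emph{starts from the top} if $\xi_i=1$ for all $i\le0$. For $q=2$, the spins of the dynamics, written as $\pm1$, form a scalar chain. Lemma~\ref{lem:delay} holds for scalar chains by the same proof, with $(\xi,y,\Psi)$ in place of $(u,\alpha,g)$.

The \emph{weighted magnetization} is
\[
W_i=\frac2{n(n+1)}\sum_{l=0}^{n-1}(n-l)\,\xi_{i-l}.
\]
The weights are chosen so that
\begin{equation}\label{eq:W}
W_{i+1}-W_i=\frac2{n+1}(\xi_{i+1}-y_i).
\end{equation}
Thus $W$ has drift about $2f(y)$ per scan, whereas the magnetization of the Glauber dynamics has drift $f(y)$ per $n$ updates. This explains the factor of two in Theorem~\ref{thm:near}(ii).

We can also write
\begin{equation}\label{eq:Wavg}
W_i=\frac2{n+1}\sum_{l=1}^n\ \frac1n\sum_{i-l<j\le i}\xi_j .
\end{equation}
By Lemma~\ref{lem:delay}, both $W(t)$ and $y(t)$ are therefore within $O(\eta)$ of a weighted average of $\Psi(y)$ over $[t-1,t]$. So w.o.p.\ $|W(t)-y(t)|\le C(\osc_y(t)+\eta)$ for $1\le t\le n$. The next lemma bounds this oscillation by the current drift.

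\begin{lem}\label{lem:flat}
There is $\eps_0>0$ such that the following holds w.o.p.\ for all $1\le T\le t\le n$. If $|f'|\le\eps_0$ on an interval containing $y([T-1,t])$, then
\[
\osc_y(t)+|W(t)-y(t)|\le C\big(|f(y(t))|+\eta+e^{-c(t-T)}\big).
\]
\end{lem}
\begin{proof}
Write $O(s)=\osc_y(s)$ and $\phi(s)=|f(y(s))|+\eta$, and let $T\le s\le t-1$. For $x\in[s,s+1]$,
\[
\Big|y(x)-\int_{x-1}^xy\Big|\le\phi(s)+\eps_0\big(O(s)+O(s+1)\big).
\]
Let $\kappa,C_0$ be the constants of Lemma~\ref{lem:avg} for $p\equiv1$, and fix $\kappa<\kappa_1<\kappa_2<1$. For small $\eps_0$, that lemma gives $O(s+1)\le\kappa_1O(s)+2C_0\phi(s)$.

Put $K=2C_0/(\kappa_2-\kappa_1)$ and $V(s)=O(s)-K\phi(s)$. Since $\phi(s)\le\phi(s+1)+\eps_0O(s+1)$,
\[
O(s+1)\le\kappa_1V(s)+\kappa_2K\phi(s)\le\kappa_1V(s)+\kappa_2K\phi(s+1)+K\eps_0O(s+1).
\]
If $K\eps_0\le1-\kappa_2$, this rearranges to $V(s+1)\le(\kappa_1/\kappa_2)V(s)$. Iterate, and use $V\le2$.
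\end{proof}

We also need to know that a chain started from the top does not descend too fast. For $q=2$ we set $y_*=0$.

\begin{lem}\label{lem:slow}
Suppose that $t_0\ge1$ and $t_0^2(|\beta-\beta_s|+\eta)\to0$. A scalar chain started from the top satisfies, w.o.p., $y(t)\ge y_*+c/(t+1)$ for all $t\in[0,t_0]$.
\end{lem}
\begin{proof}
Let $m$ solve~\eqref{eq:m} at $\beta_s$. Then $m>y_*$ on $[0,1]$, since at a first time with $m(t)=y_*$ the right side of~\eqref{eq:m} would exceed $y_*$. By Gr\"onwall's inequality, $y=m+o(1)$ on $[0,1]$. So $y\ge z$ on $[0,1]$, where $z(t)=y_*+\gamma/(t+1)$ and $\gamma>0$ is small.

We have $f(x)\ge-C((x-y_*)^2+|\beta-\beta_s|)$. Since $z$ is convex, for $1\le t\le t_0$,
\[
\int_{t-1}^t\Psi(z)-z(t)\ge\frac{\gamma}{2(t+1)^2}-\frac{C\gamma^2}{t^2}-C|\beta-\beta_s|\ge\eta
\]
if $\gamma$ is small enough. Now apply Lemma~\ref{lem:comp}.
\end{proof}

Finally, we record a standard consequence of the martingale functional central limit theorem and Gr\"onwall's inequality; see~\cite[Chapter 7]{EK}.

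\begin{fact}\label{fact:diffusion}
Let $(X_i)_{i\ge0}$ be adapted sequences whose increments are uniformly $o(1)$ and whose initial values converge in law. Let $\Delta\to0$, let $\Lambda$ be a polynomial, and let $\varsigma\ge0$. Suppose that for each $R$, with probability $1-o(1)$, at all steps $i\le R/\Delta$ with $|X_i|\le R$ the next increment has conditional mean $\Delta(\Lambda(X_i)+o(1))$ and conditional variance $\Delta(\varsigma^2+o(1))$. Then $X_{\lfloor t/\Delta\rfloor}$ converges in law, up to its exit from any bounded interval, to the solution of $dX=\Lambda(X)dt+\varsigma\,dB$. Two such sequences, with jointly convergent initial values and conditionally independent increments, converge jointly, with independent Brownian motions.
\end{fact}

\section{Passage through the spinodal point}\label{sec:potts}

In this section $q\ge3$ and we prove Lemma~\ref{lem:sandwich}. In both (Pa) and (Pb) we have $\beta-\beta_s=(\lambda+o(1))w^2$ and $w\ge n^{-1/3}$.

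\subsection{The scalar passage time}

\begin{lem}\label{lem:passage}
Fix a small $\rho>0$. For a scalar chain started from the top, let $\tau$ be the first time at which $y\le y_*-\rho$. Then $w\tau$ converges in law to $\zeta$. With probability $1-o(1)$, we have $|y-(y_*-\rho)|\le\rho/2$ on $[\tau-1,\tau]$.
\end{lem}
\begin{proof}
Let $t_0=\lceil w^{-1/2}\rceil$. By Corollary~\ref{cor:comp}(i), w.o.p.\ $y\le y_*+\rho$ from some constant time until time $n$. By Lemma~\ref{lem:slow}, $\tau>t_0$ and $y(t_0)\ge y_*+c\sqrt w$.

For small $\rho$ we have $|f'|\le\eps_0$ on $[y_*-2\rho,y_*+2\rho]$. So Lemma~\ref{lem:flat} gives, for $t\in[t_0,\tau\wedge n]$,
\begin{equation}\label{eq:flatP}
\osc_y(t)+|W(t)-y(t)|\le C(y(t)-y_*)^2+o(w).
\end{equation}
Once we know that $\tau<n$ with probability $1-o(1)$, this proves the last claim.

Put $X=(W-y_*)/w$ and $Y=(y-y_*)/w$, and let each site update take rescaled time $\Delta=w/n$. By~\eqref{eq:flatP},
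\[
|X-Y|\le CwY^2+o(1)\le|Y|/2+o(1).
\]
Thus $X(t_0)\to+\infty$, $X(\tau)\to-\infty$, and $X-Y=o(1)$ whenever $X$ is bounded.

By~\eqref{eq:W}, an increment of $X$ is $O(1/(nw))$ and has conditional mean
\[
\Delta\Big((2+o(1))\frac{f(y)}{w^2}+o(1)\Big).
\]
Its conditional second moment is at most $C/(nw)^2\le C\Delta$. By Fact~\ref{fact:g}(iv), the mean is always at most $\Delta(C-cX^2)$. For bounded $X$, the mean is $\Delta(2(a\lambda-hX^2)+o(1))$ and the variance is $\Delta(4v+o(1))/(nw^3)$. So Fact~\ref{fact:diffusion} applies. The limit is~\eqref{eq:ricc} in (Pa), and the equation $X'=-2(a+hX^2)$ in (Pb). In particular, for fixed $K$, the rescaled time that $X$ takes to go from $K$ to $-K$ converges in law to that of the limit.

It remains to bound the time spent before and after this passage. Let $U(x)=\frac\pi2+\arctan x$. By Taylor's formula there is a constant $K_0$ such that, whenever $|X_i|\ge K_0$,
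\[
\E[U(X_{i+1})-U(X_i)\mid\F_i]\le\Delta\Big(\frac{C-cX_i^2}{1+X_i^2}+\frac{C}{|X_i|^3}\Big)\le-c\Delta .
\]
Let $K>K_0+1$. By optional stopping, the expected rescaled time from $t_0$ until $X\le K$ is at most $C(\pi-U(K-1))\le C/K$. Next, start from the first time at which $X\le-K$, when $U\le1/K$. The expected rescaled time until $\tau$ or a return above $-K_0$ is at most $C/K$, and the return comes first with probability at most $C/K$. The truncation at time $n$ plays no role, since $wn\to\infty$.

Letting $n\to\infty$ and then $K\to\infty$ shows that $w\tau$ converges in law to the passage time of the limit from $+\infty$ to $-\infty$. In (Pb) this time is $\int_{\mathbb R}dx/(2(a+hx^2))=\pi/(2\sqrt{ah})$.
\end{proof}

The estimates with $U$ apply equally to the diffusion~\eqref{eq:ricc}. They show that $\zeta_\lambda$ is finite, and that it is the passage time from $K$ to $-K$ plus an independent term that tends to $0$ in probability as $K\to\infty$. By Girsanov's theorem, the passage time from $K$ to $-K$ has no atoms and has support $[0,\infty)$. Hence the same is true of $\zeta_\lambda$.

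\subsection{Upper bound}

We first show that at most one spin class can be delayed at $y_*$. Let $\hat y=\frac{q-2}{2(q-1)}$ and $\gamma=(y_*-\hat y)/4>0$. By~\eqref{eq:scalar} and Corollary~\ref{cor:comp}(i), there is a constant integer $T_0$ such that w.o.p.\ $y^j\le y_*+\gamma^2/4$ on $[T_0-1,n]$ for all $j$. Let $J$ be a most frequent spin at time $T_0$.

Every $j\ne J$ has $\alpha^j(T_0)\le1/2$, that is, $y^j(T_0)\le\hat y$. Since $y^j$ moves by at most $2/n$ per update, $y^j\le y_*-\gamma$ on $[T_0-\gamma,T_0+\gamma]$. For $t\in[T_0,T_0+1]$, the interval $[t-1,t]$ meets this one in length at least $\gamma$. As $\Psi(x)\le x+o(1)$ on $[0,1]$, \eqref{eq:scalar} gives
\[
y^j(t)\le\gamma(y_*-\gamma)+(1-\gamma)(y_*+\gamma^2/4)+o(1)\le y_*-\gamma^2/2 .
\]
By Corollary~\ref{cor:comp}(i), for any fixed $\rho'>0$ we get $y^j\le\rho'$ on $[C,n]$ for all $j\ne J$, where $C=C(\rho')$.

Now consider the spin $J$. At time $T_0$, start a scalar chain $\bar\xi$ from the top, with conditional mean exactly $\Psi(\bar y_i)+C_1/n$ for a large constant $C_1$. By~\eqref{eq:update}, Fact~\ref{fact:g}(ii) and the monotonicity of $\Psi$, we can couple it with the dynamics so that $\bar\xi_i=1$ whenever $u_i=e_J$. Then $y^J\le\bar y$ from time $T_0$ on.

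Let $\bar\tau$ be the passage time of $\bar\xi$, as in Lemma~\ref{lem:passage}. Its law does not depend on the initial configuration. By that lemma and Corollary~\ref{cor:comp}(i), with probability $1-o(1)$ we have $y^J\le\rho'$ on $[\bar\tau+C,n]$. Upper bounds on all the $y^j$ bound $r$. So for every fixed $\rho''>0$, uniformly in the initial state,
\begin{equation}\label{eq:enter}
\Pr\big[r\le\rho''\text{ on }[\bar\tau+C(\rho''),n]\big]=1-o(1).
\end{equation}

We have $\bar\tau\le\sqrt n$ with probability $1-o(1)$. By time invariance, the stationary chain therefore has $r\le\rho''$ on $[0,n/2]$ with probability $1-o(1)$. Corollary~\ref{cor:comp}(ii) then gives
\begin{equation}\label{eq:stat}
\mu(r\le C\eta)=1-o(1).
\end{equation}

Finally, apply Lemma~\ref{lem:contract} with $\mathcal K=\{s:|s-\hat e|\le\rho''\}$, $\theta_1=\beta_s/q+C\rho''$, $\theta_2=\theta_1+\rho''$ and $T=t-L-3$. If $\rho''$ and the parameter $\eps$ of that lemma are small, then $L/t_*$ is as close to $1$ as we wish. With~\eqref{eq:enter}, this is the upper bound in Lemma~\ref{lem:sandwich}. \qed

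\subsection{Lower bound}

Start with all spins equal to $1$, and let $\Gamma=\max_{j,l\ge2}|\alpha^j-\alpha^l|$. Fix a large constant $K$, and let $S$ be the first time at which $y^1<0$ or $\Gamma>K\eta$.

Before time $S$ we have $\alpha^j\le1/q+\Gamma$ for $j\ge2$. Also $\sum_le^{\beta\alpha^l}\ge qe^{\beta/q}$ by Jensen's inequality. Hence, for $j,l\ge2$,
\[
|g^j(\alpha)-g^l(\alpha)|\le\theta e^{\beta\Gamma}\Gamma\le\theta'K\eta
\]
for a constant $\theta'<1$. The initial spins contribute nothing to $\Gamma$. So Lemma~\ref{lem:delay} gives, w.o.p., $\Gamma\le\theta'K\eta+C\eta\le K\eta$ up to and including time $S\wedge n$. Thus, if $S\le n$, then $S$ is the first time at which $y^1<0$.

By Fact~\ref{fact:g}(ii), before time $S$ the variables $\xi_i=(qu_i^1-1)/(q-1)$ satisfy the definition of a scalar chain, with error $O(\eta^2)$. Continue them after $S$ with conditional mean exactly $\Psi(y_i)$. This gives a scalar chain started from the top. W.o.p.\ its average $y$ equals $y^1$ until $y$ becomes negative or time $n$ is reached. Let $\tau$ be its passage time.

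Before $\tau$ we have $y>y_*-\rho$. At $\tau$ we use the last claim of Lemma~\ref{lem:passage} and apply Corollary~\ref{cor:comp}(iii), with $x_1$ a small constant and $\theta_0<\theta_1$ close to $\beta_s/q$. With probability $1-o(1)$, we obtain
\[
r(t)\ge y^1(t)=y(t)\ge n^{-1/2+\eps/3}\qquad\text{for all }t\le\tau+(1-\eps)t_* .
\]
Comparing with~\eqref{eq:stat} gives the lower bound, and completes the proof of Lemma~\ref{lem:sandwich}. \qed

\section{The critical Ising model}

Let $q=2$ and $\delta=1-\beta/2$, so that $f(y)=\tanh((1-\delta)y)-y$. We identify $\alpha$ with $y=y^1$, so $r=|y|$ and $D=y-\tilde y$. By passing to subsequences, it suffices to consider three regimes:
\begin{enumerate}
\item[(Ia)] $\beta=2+(\lambda+o(1))n^{-1/2}$. Here we set $N=\sqrt n$.
\item[(Ib)] $\delta\sqrt n\to\infty$ and $\delta\le\log^{-10}n$. Here we set $N=1/\delta$ and $\lambda=-2$.
\item[(Ic)] $\delta\to0$ and $\delta\ge\log^{-10}n$.
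\end{enumerate}
In (Ia) and (Ib), let
\[
\gamma=N^2/n,\qquad\Delta=1/(nN),\qquad t_0=\lceil\log^2n\rceil,\qquad X=\sqrt{n/N}\,W .
\]
Then $\gamma=1$ in (Ia), and $\gamma=1/(\delta^2n)\to0$ in (Ib). We write $X[s]$ for the value of $X$ at time $t_0+sN$.

\subsection{Diffusion approximation}

\begin{lem}\label{lem:isingdrift}
In (Ia) and (Ib), w.o.p., at all times in $[t_0,n]$ we have $y=o(1)$ and
\begin{gather}
\osc_y+|W-y|\le C(|f(y)|+\eta),\label{eq:flatI}\\
\E[X_{i+1}-X_i\mid\F_i]=\Delta\big((\lambda+o(1))X_i-(\tfrac23+o(1))\gamma X_i^3+o(1)\big),\label{eq:driftI}\\
\E[(X_{i+1}-X_i)^2\mid\F_i]=\Delta(4+o(1)).\label{eq:varI}
\end{gather}
\end{lem}
\begin{proof}
By~\eqref{eq:scalar} and Corollary~\ref{cor:comp}(i), $y=o(1)$ on $[t_0/2,n]$. Lemma~\ref{lem:flat} gives~\eqref{eq:flatI}. Since $|f(y)|=o(|y|)$, it follows that $y=(1+o(1))W+O(\eta)$. Expanding $\tanh$, and using $W^2\eta\le|W|^3/\log n+\eta^3\log^2n$, we get
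\[
f(y)=-(1+o(1))\delta W-(\tfrac13+o(1))W^3+O(|\delta|\eta+1/n).
\]
By~\eqref{eq:W}, the left side of~\eqref{eq:driftI} equals $\Delta\sqrt{nN}\,\big((2+o(1))f(y)+O(1/n)\big)$. Now~\eqref{eq:driftI} follows from $-2\delta N\to\lambda$ and
\[
\sqrt{nN}\,(|\delta|\eta+1/n)\le CN^{-1/2}\log n+n^{-1/4}\to0 .
\]
Equation~\eqref{eq:varI} follows from~\eqref{eq:W}, since $(\xi_{i+1}-y_i)^2=1+o(1)$.
\end{proof}

So Fact~\ref{fact:diffusion} applies to $X[\cdot]$. The limit is~\eqref{eq:quartic} in (Ia), and the Ornstein--Uhlenbeck process $dX=-2X\,dt+2\,dB$ in (Ib).

Let $M_i=\E X_i^2$ and fix $\eps>0$. Lemma~\ref{lem:isingdrift} and Jensen's inequality give
\[
M_{i+1}-M_i\le\Delta\big((2\lambda+\eps)M_i-\gamma M_i^2+C\big).
\]
The resulting bound on $M_{i+1}$ is increasing in $M_i$ on the possible range $[0,n/N]$. We may therefore compare $M$ with $2/(\gamma s)+C$, and in (Ib) also with the linear recursion from $s=1$ on. Uniformly in the initial state, for $s\le2\log n$,
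\begin{equation}\label{eq:moments}
\E X[s]^2\le\begin{cases}C(1+1/s)&\text{in (Ia), for }s>0,\\ C+C\gamma^{-1}e^{-(4-\eps)s}&\text{in (Ib), for }s\ge1.\end{cases}
\end{equation}
Taking $s=\log n$ shows that $X$ is tight under $\mu$. In (Ia), every subsequential limit of its law is invariant for~\eqref{eq:quartic}, so this law converges to $\pi_\lambda$.

\subsection{Coalescence after crossing}

When $W-\tilde W$ changes sign, its absolute value is at most $8/n$. The next lemma shows that matching this one statistic is enough to couple the whole configurations.

\begin{lem}\label{lem:coalesce}
In (Ia) and (Ib), let $S\in[t_0,n/2]$ be a stopping time for two coupled copies at which $|W-\tilde W|\le8/n$ and $|X|\le\log n$. The coupling can be continued so that the copies agree at time $S+t_0+1$, except on an event of probability $o(1)$.
\end{lem}
\begin{proof}
Use the optimal site coupling on $[S,S+t_0]$. Each copy still satisfies~\eqref{eq:flatI} w.o.p.

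We start with a rough bound on $D$. We have $|W(S)|\le\sqrt{N/n}\,\log n$, so $|y(S)|\le Cn^{-1/4}\log n$ and $|f(y(S))|\le C\eta$. On $[-n^{-1/5},n^{-1/5}]$ we have $|f'|\le C\log^{-10}n$. As long as $|y(t)-y(S)|\le\eta\log^3n$, it follows that $|f(y(t))|\le C\eta$, and hence $\osc_y(t)\le C\eta$. In $t_0$ scans this allows a total displacement of only $Ct_0\eta=o(\eta\log^3n)$. So the condition holds throughout $[S,S+t_0]$.

The same is true for $\tilde y$, and $|y(S)-\tilde y(S)|\le C\eta$ by~\eqref{eq:flatI}. Therefore, on $[S,S+t_0]$,
\[
|D|\le3\eta\log^3n\qquad\text{and}\qquad|f(y)-f(\tilde y)|\le C\epsilon,\quad\text{where }\epsilon=n^{-1/2}\log^{-6}n .
\]
The error in Lemma~\ref{lem:diff} is then $n^{-3/4+o(1)}\le\epsilon$. So for every subinterval $[s,s']$ of $[S,S+t_0]$ of length at most $1$,
\begin{equation}\label{eq:neutral}
\frac1n\sum_{sn<i\le s'n}(\xi_i-\tilde\xi_i)=\int_s^{s'}D+O(\epsilon).
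\end{equation}

We use~\eqref{eq:neutral} in three ways. First, $D(t)=\int_{t-1}^tD+O(\epsilon)$ for $t\ge S+1$, so Lemma~\ref{lem:avg} gives $\osc_D(S+t_0)=O(\epsilon)$. Second, by~\eqref{eq:W}, $W-\tilde W$ changes by $O(\epsilon)$ per scan, so it is $O(t_0\epsilon)$ at time $S+t_0$. Third, by~\eqref{eq:Wavg}, $W-\tilde W$ at that time is within $O(\epsilon)$ of a weighted average of $D$ over the last scan.

Together these give $|D|=O(t_0\epsilon)=o(n^{-1/2})$ on $[S+t_0-1,S+t_0]$. We conclude by~\eqref{eq:close} and Lemma~\ref{lem:onescan}.
\end{proof}

\subsection{Proofs of the Ising results}

\begin{proof}[Proof of Theorem~\ref{thm:ising}]
The stated properties of $\mathcal D_\lambda$ are checked in Appendix~\ref{app}.

For the upper bound, fix $s,\eps>0$ and any initial states. By~\eqref{eq:moments}, along a subsequence $X[\eps]$ converges in law to some $\nu$. Then $X[\eps+s]$ converges in law to $\nu p_s$, and $\tv{\nu p_s-\pi_\lambda}\le\mathcal D_\lambda(s)$. Couple the chain with a stationary copy up to that time so that $(X[\eps+s],\tilde X[\eps+s])$ converges in law to a maximal coupling of $\nu p_s$ and $\pi_\lambda$. Afterwards, run the copies independently.

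The difference of two independent solutions of~\eqref{eq:quartic} from the same point takes both signs immediately, almost surely. So with probability at least $1-\mathcal D_\lambda(s)-o(1)$, the difference $X-\tilde X$ changes sign within a further rescaled time $\eps$, and $|X|\le\log n$ when it does. By Lemma~\ref{lem:coalesce}, $\limsup d((s+3\eps)\sqrt n)\le\mathcal D_\lambda(s)$. The upper bound follows from the continuity of $\mathcal D_\lambda$.

For the lower bound, fix $x$ and $\eps>0$, and condition the stationary chain on $|X[0]-x|\le\eps$. This event has probability bounded below, so Lemma~\ref{lem:isingdrift} remains valid. Then $X[t]$ converges in law to $\nu_\eps p_t$, where $\nu_\eps$ is $\pi_\lambda$ conditioned on $[x-\eps,x+\eps]$. By lower semicontinuity,
\[
\liminf d(t\sqrt n)\ge\tv{\nu_\eps p_t-\pi_\lambda}.
\]
Let $\eps\to0$, use lower semicontinuity again, and take the supremum over $x$.
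\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:near}(ii)]
Fix a small $\eps>0$.

\emph{Regime (Ib).} The claimed mixing time is $s_*N$, where $s_*=\frac14\log(1/\gamma)\to\infty$. By~\eqref{eq:moments}, $X[(1+\eps)s_*]$ is tight, uniformly in the initial state. Run the chain independently of a stationary copy. Two independent Ornstein--Uhlenbeck processes cross almost surely. So with probability $1-o(1)$, the difference $X-\tilde X$ changes sign within a further rescaled time $\eps s_*$, and $|X|\le\log n$ when it does. Lemma~\ref{lem:coalesce} gives $d((1+3\eps)s_*N)\to0$.

For the lower bound, start from the top. By Lemma~\ref{lem:slow} and~\eqref{eq:flatI}, w.o.p.\ $W(t_0)\ge c/t_0\ge\sqrt\delta$, that is, $X[0]\ge\gamma^{-1/2}$. Count site updates from time $t_0$, and define
\[
x_i=\sqrt{\eps/\gamma}\,\big(1-(2+2\eps)\Delta\big)^i,\qquad
H(x)=\begin{cases}-(2+\eps)x-\gamma x^3,&x\ge0,\\-x,&x<0.\end{cases}
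\]
Since $\gamma x_i^2\le\eps$, we have $x_{i+1}-x_i\le\Delta H(x_i)$. By~\eqref{eq:driftI}, the increment of $X$ has conditional mean at least $\Delta(H(X_i)-1)$.

The slope of $H$ is at most $-1$. So the increment of $Z_i=x_i-X_i$ has conditional mean at most $\Delta(1-Z_i)$ when $Z_i>0$. Its conditional second moment is always $O(\Delta)$. Using $(z+e)_+^2\le z_+^2+2z_+e+e^2$, we get
\[
\E(Z_{i+1})_+^2\le(1-\Delta)\E(Z_i)_+^2+C\Delta .
\]
As $Z_0\le0$, it follows that $\E(Z_i)_+^2\le C$. At rescaled time $(1-\eps)s_*$ we have $x_i\sim\sqrt\eps\,\gamma^{-\eps^2/2}\to\infty$. Thus $X[(1-\eps)s_*]\to\infty$ in probability. Since $X$ is tight under $\mu$, we get $d((1-\eps)s_*N)\to1$.

\emph{Regime (Ic).} Here $\log(\delta^2n)\sim\log n$, and $b(1-x)\sim2x$ as $x\to0$. The map $g$ is $(1-\delta)$-Lipschitz on the whole simplex. The upper bound is therefore Lemma~\ref{lem:contract}, with $T=0$, $\theta_1=1-\delta$ and $\theta_2=1-(1-\eps)\delta$.

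For the lower bound, start from the top, so that $y\ge c$ on $[0,1]$ by Lemma~\ref{lem:slow}. Apply Corollary~\ref{cor:comp}(iii) with $x_1=\sqrt{\eps\delta}$, $\theta_1=1-(1+\eps)\delta$ and $\theta_0=1-(1+2\eps)\delta$. W.o.p., $y\ge n^{-1/2+\eps/2}$ up to time $(\frac12-\eps)\log n/b(\theta_0)$. On the other hand, Corollary~\ref{cor:comp}(ii) shows that under $\mu$ we have $|y|\le2\eta/\delta=n^{-1/2+o(1)}$ w.o.p. Letting $\eps\to0$ completes the proof.
\end{proof}

\appendix
\section{Proofs of auxiliary facts}\label{app}

\begin{proof}[Proof of Fact~\ref{fact:g}]
(i) The identity is a direct computation. For the inequality, put $x=\beta(s-\hat e)$, so that
\[
\|g(s)-\hat e\|_2^2=R(x)-\frac1q,\qquad R(x)=\frac{\sum_je^{2x_j}}{(\sum_je^{x_j})^2}.
\]
It suffices to show that, on each sphere in $\Hh$ centered at $0$, a maximizer of $R$ with $x_1\ge\dots\ge x_q$ has $x_2=x_q$.

Suppose instead that $x_2>x_q$. For small $\tau>0$, replace $x_1,x_2,x_q$ by the roots $z_1>z_2>z_3$ of
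\[
(z-x_1)(z-x_2)(z-x_q)=\tau .
\]
These roots are real and distinct, and $z_1$ is the largest coordinate of the new vector. The sum and the sum of squares are unchanged, so the new vector lies on the same sphere.

We have $dz_i/d\tau=1/\prod_{j\ne i}(z_i-z_j)$. So for smooth $\phi$, the derivative of $\sum_i\phi(z_i)$ is the divided difference $\phi'[z_1,z_2,z_3]$. Write $E(z)=e^z$, and let $S_1,S_2$ be the sums of $E$ and $E^2$ over all coordinates of the new vector. Then
\[
\frac12\frac{d}{d\tau}\log R=\frac{E^2[z_1,z_2,z_3]}{S_2}-\frac{E[z_1,z_2,z_3]}{S_1}.
\]
All divided differences of $E$ are positive, so the Leibniz rule gives $E^2[z_1,z_2,z_3]>e^{z_1}E[z_1,z_2,z_3]$. Also $S_2\le e^{z_1}S_1$. Hence $R$ strictly increases with $\tau$, a contradiction.

(ii) By Jensen's inequality and Taylor's formula,
\[
1\le\frac{\sum_{l\ne j}e^{\beta s_l}}{(q-1)e^{\beta(1-s_j)/(q-1)}}\le1+C\Gamma^2 .
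\]
Replacing the numerator by the denominator in the formula for $g^j(s)$ turns the left side of the claim into the right side.

(iii) The map $g$ is smooth, and its derivative at $\hat e$ acts on $\Hh$ as multiplication by $\theta$.

(iv) Differentiating gives
\[
\Psi'=\frac\beta q(1-\Psi)\big(1+(q-1)\Psi\big),\qquad\Psi''=\frac\beta q\big(q-2-2(q-1)\Psi\big)\Psi',\qquad\partial_\beta\Psi=\frac y\beta\Psi'.
\]
At $\beta=q$ we have $\Psi'(0)=1$ and $\Psi''(0)>0$. So $\Psi(y)>y$ for some $y\in(0,1)$, and $\beta_s<q$.

At $\beta_s$ we have $\Psi(y)\le y$ on $[0,1]$, $\Psi'(0)<1$ and $\Psi(1)<1$. There must be a point $y_*\in(0,1)$ with $\Psi(y_*)=y_*$, since otherwise $\beta$ could be increased. At such a point $\Psi'(y_*)=1$.

The function $\Psi'$ increases strictly while $\Psi<\frac{q-2}{2(q-1)}$, and decreases strictly afterwards. Its average over $[0,y_*]$ is $1$, so $y_*$ lies strictly inside the decreasing part. Hence $y_*$ is unique, $y_*>\frac{q-2}{2(q-1)}$ and $\Psi''(y_*)<0$. The formulas for $a$, $h$ and $v$ follow from the display.
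\end{proof}

\begin{proof}[Properties of $\mathcal D_\lambda$]
The diffusion~\eqref{eq:quartic} is reversible and has a positive, jointly continuous transition density for $t>0$~\cite[Section 4.11]{IM}. As in~\eqref{eq:moments}, It\^o's formula gives $\sup_x\E_xX_t^2\le C(1+1/t)$. So for each $\eps>0$ the family $\{p_\eps(x,\cdot):x\in\mathbb R\}$ is tight.

By Scheff\'e's lemma, $(t,x)\mapsto p_t(x,\cdot)$ is continuous in total variation, and hence uniformly continuous on compact subsets of $(0,\infty)\times\mathbb R$. Writing $p_t=p_\eps p_{t-\eps}$ and using tightness, we see that $t\mapsto p_t(x,\cdot)$ is continuous uniformly in $x$. So $\mathcal D_\lambda$ is continuous.

Tightness and positivity also show that, for each $s>0$, all the laws $p_s(x,\cdot)$ have a common component of mass $c_s>0$. Thus $\mathcal D_\lambda(t+s)\le(1-c_s)\mathcal D_\lambda(t)$. A strongly continuous self-adjoint semigroup is injective, so $\mathcal D_\lambda(t)>0$ for all $t$. Therefore $\mathcal D_\lambda$ decreases strictly to $0$. Finally, $\mathcal D_\lambda(0+)=1$ because $\pi_\lambda$ has no atoms.
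\end{proof}

\end{document}
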